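# Levinson's theorem for crystals: whatever the threshold, it is topological

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Levinson's theorem, as an index theorem, for defects in periodic media with arbitrarily degenerate band structure. The result covers finitely supported perturbations of every analytic periodic lattice operator, in every dimension. It also covers rapidly decreasing perturbations when the Fermi surfaces have isolated singularities, and hence every bounded spectral component of a two-dimensional periodic Schrödinger operator. We obtain explicit formulas for the wave operators and compute every threshold correction in terms of resonances. We also show that eigenvalues do not accumulate at thresholds.

## 1 Introduction

Levinson's theorem equates the total change of the scattering phase with the number of bound states, up to corrections coming from thresholds. The Laplacian has one threshold, whose nature is fixed by the dimension. A crystal has many, often embedded in the continuous spectrum, and there is no finite list of their possible forms. Saddle points, Dirac cones, degenerate van Hove points and flat bands all occur in simple models.

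The closest result in several dimensions is due to Bellissard and Schulz-Baldes [BS]. They obtain a formula for the wave operators and an index theorem for finitely supported perturbations of a lattice operator. They require dimension at least three and a single band, given by a Morse function with only two local extrema. The free Green function is then bounded. To our knowledge the multi-dimensional problem has remained open outside this setting, already for the square lattice and for graphene.

This paper has three goals. The first is to describe the wave operators at an arbitrary threshold of a crystal. The second is to deduce Levinson's theorem from an index theorem. The third is to identify the corrections in spectral terms.

We first recall some other related work. The topological approach was introduced by Kellendonk and Richard, and is surveyed in [Ri]. One-dimensional lattice systems are treated for example in [BFS], and quasi-one-dimensional ones with embedded thresholds in [APRR]. Resolvent expansions at all thresholds of the cubic lattice appear in [CHY]. For general crystals, Gérard [Ge] studied the continuation of the resolvent through singularities of integrals. The scattering theory of Gérard and Nier [GN] works away from thresholds, and allows eigenvalues to accumulate at them.

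Our main tool is an idea of Alexander, Nguyen, Rennie and Richard [ANRR]. For the planar Laplacian, they found that a $p$-resonance contributes to the wave operator a function of the generator of dilations *in the logarithm of the energy*. An algebra of Cordes then converts this term into a winding number. We show that this mechanism, together with ordinary dilations of the energy, accounts for every threshold of a crystal.

To describe the results, let $H_0$ be periodic and let $H=H_0+V$. Fix a bounded interval $I$ with endpoints outside both spectra, and let $\mathscr F_0$ diagonalise the absolutely continuous part of $H_0$ in $I$. For $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}P_{\rm ac}(H_0)$ and the scattering matrix $S(\lambda)$, we prove that
$$
\mathscr F_0W_-\mathscr F_0^*=1+\Pi\big(S(L)-1\big)+\sum_\tau \mathscr U_\tau^*\,\eta(X)\big(f_\tau(D)+\tilde f_\tau(A)\big)\eta(X)\,\mathscr U_\tau+K. \tag{1.1}
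$$
Here $L$ is the energy, $\Pi$ is a Hardy projection, the sum is finite and $K$ is compact. The unitary $\mathscr U_\tau$ passes to the variable $-\ln|\lambda-\tau|$. In that variable $X$, $D$ and $A$ are position, momentum and the generator of dilations, and $\eta$ is a cut-off.

Roughly, a localised vector has *weight* $a$ at $\tau$ if its spectral measure gives mass $\varepsilon^{1-a}$ to the $\varepsilon$-neighbourhood of $\tau$. Let $r_a(H,\tau)$ count the independent vectors of weight $a$ which are orthogonal to $\ker(H-\tau)$. We call it the number of resonances of weight $a$. Our Levinson's theorem reads
$$
\frac1{2\pi i}\int_I \mathrm d\ln\det S(\lambda)+\sum_{\tau\in I}\ \sum_{0<a\le1}a\,\big(r_a(H,\tau)-r_a(H_0,\tau)\big)=-\mathcal N. \tag{1.2}
$$
On a lattice without flat bands, and for $I$ containing both spectra, $\mathcal N$ is the number of eigenvalues of $H$, embedded ones included. The rule agrees with the known corrections for the Laplacian: a three-dimensional resonance has weight $1/2$, while planar $s$- and $p$-resonances have weights $0$ and $1$.

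The proof requires no classification of thresholds. Following Schmidt's classical device, we split $V$ into a small part and a part of finite rank. We then add the latter one rank at a time, as in [Ka, Sec. X.4]. A related formula for one regular rank-one interaction is in [RT]. Resolution of singularities shows that each step is governed by two exponents, and positivity leaves only three cases.

We do not treat the unbounded spectral component of a continuous crystal, which would require a regularisation at high energy.

**Notations.** Scalar products are antilinear in the first argument, and $\equiv$ means equality modulo compact operators. For projections $E,E'$ with compact difference, $\operatorname{ind}(E,E')$ is the index of $E':\operatorname{Ran}E\to\operatorname{Ran}E'$. We write $f\lessapprox\varepsilon^p$ if $f=O(\varepsilon^{p-\delta})$ as $\varepsilon\searrow0$ for every $\delta>0$.

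## 2 Preliminaries

In this section $I$ is any bounded open interval.

### 2.1 Periodic operator

We consider two kinds of crystals, in any dimension $d$.

- On the lattice, $\mathcal H=\ell^2(\mathbb Z^d;\mathbb C^\ell)$ and $H_0$ is translation invariant, with a real analytic Hermitian symbol $H_0(k)$, $k\in\mathbb T^d$.
- In the continuum, $\mathcal H=L^2(\mathbb R^d)$ and $H_0=-\Delta+U$, with $U$ real, bounded and periodic. Its Floquet fibres are denoted by $H_0(k)$.

A point $k$ is *regular at energy $\tau$* if $\tau\notin\sigma(H_0(k))$, or if near $k$ the spectrum near $\tau$ consists of one eigenvalue of constant multiplicity and non-zero gradient. Otherwise $k$ is *singular*.

The perturbation is $V=GuG$, where $u$ is bounded and self-adjoint, and $G$ is multiplication by a bounded non-negative function decreasing faster than any power. Throughout, we assume one of the following conditions.

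**(A)** The crystal is a lattice and $G$ has finite support.

**(B)** At each energy only finitely many points of $\mathbb T^d$ are singular.

Some such condition is needed: for $H_0=0$, a potential with infinite support creates infinitely many eigenvalues.

Condition (B) holds for every continuous crystal with $d=2$. Indeed, Filonov and Kachkovskiy [FK, Sec. 3] prove the following for each real $\tau$, in suitable coordinates. The pencil $k_1\mapsto H_0(k_1,k_2)-\tau$ has discrete spectrum for every real $k_2$, and its real eigenvalues are algebraically simple unless $k_2$ lies in a discrete set. At an algebraically simple eigenvalue, the band through $(k,\tau)$ is simple and has non-zero $k_1$-derivative.

A holomorphic function $f$ on the upper half-plane, with values in a Banach space, is called *tame* if there is a finite set $\mathcal T$ with two properties. First, $f$ is smooth up to the real axis near each point of $\overline I\setminus\mathcal T$. Second, at each $\tau\in\mathcal T$ there is a termwise differentiable asymptotic expansion
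$$
f(z)\sim\sum_p\zeta^pf_p(\ln\zeta),\qquad \zeta=z-\tau\to0,\quad 0\le\arg\zeta\le\pi. \tag{2.1}
$$
Here $p$ runs over a subset of some $q^{-1}\mathbb Z$ which is bounded below, and each $f_p$ is a polynomial divided by a scalar polynomial. Sums and products of tame functions are tame. We write $f(\lambda)$ for $f(\lambda+i0)$.

Set $R_0(z)=(H_0-z)^{-1}$ and $Q_0(z)=GR_0(z)G$. The operator $Q_0(z)$ is compact. The next statement is proved in the Appendix.

**Proposition 2.1.** *Up to a term which is holomorphic near $\overline I$ and self-adjoint for real $z$, the function $Q_0$ is tame with values in the trace class, and its coefficients $f_p$ are polynomials. On the lattice the extra term is absent. The coefficients of the unbounded monomials $\zeta^p(\ln\zeta)^l$ have finite rank.*

### 2.2 Perturbed operator

Choose a projection $P$ of finite rank such that $C=PCP$ for each of these finitely many coefficients $C$. Then $P^\perp Q_0$ and $Q':=P^\perp Q_0P^\perp$ are continuous and compact-valued on $\overline I+i[0,1]$. After enlarging $P$, we have $\|Q'\|\,\|u\|\le\frac12$ there. Write
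$$
u_1=P^\perp uP^\perp,\qquad u-u_1=\sum_{j=2}^Nu_j,\qquad u_j=\kappa_j|e_j\rangle\langle e_j|,\quad \kappa_j\in\mathbb R\setminus\{0\}.
$$
Put $g_j=Ge_j$ and discard the terms with $g_j=0$. The operators $H_j=H_{j-1}+Gu_jG$ lead from $H_0$ to $H_N=H$. We denote their resolvents by $R_j$ and their spectral measures by $E_j$.

Set $Q_j=GR_jG$ and $T_j=u_j(1+Q_{j-1}u_j)^{-1}$. The resolvent identity gives
$$
R_j=R_{j-1}-R_{j-1}GT_jGR_{j-1}, \tag{2.2}
$$
where $T_1=u_1(1+Q'u_1)^{-1}=P^\perp T_1P^\perp$, and for $j\ge2$
$$
T_j=\frac{|e_j\rangle\langle e_j|}{m_j},\qquad m_j(z)=\kappa_j^{-1}+\langle g_j,R_{j-1}(z)g_j\rangle .
$$

**Lemma 2.2.** *The functions $Q_j$, $T_j$ and $m_j^{\pm1}$ are tame, with a common finite set $\mathcal T$. At each $\tau\in\overline I$, the function $m=m_j$ satisfies*
$$
m(z)=c\,\zeta^\alpha(-\ln\zeta)^\beta\Big(1-\frac{c_1}{\ln\zeta}+O\big(|\ln\zeta|^{-2}\big)\Big), \tag{2.3}
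$$
*with $c\ne0$, $\alpha\in\mathbb Q\cap[-1,1]$ and $\beta\in\mathbb Z$. The function $\theta=\arg m\in[0,\pi]$ has an integrable derivative on $I\setminus\mathcal T$, and $\theta(\tau-)=\theta(\tau+)+\pi\alpha$. If $|\alpha|=1$, then $c=\alpha|c|$ and*
$$
\sin\theta(\tau\pm e^{-t})=\frac{\pi\gamma_\pm}{t}+O(t^{-2}),\qquad \gamma_\pm\ge0,\quad \gamma_++\gamma_-=\alpha\beta. \tag{2.4}
$$

*Proof.* Expanding around the invertible operator $1+Q'(\tau)u_1$ shows that $T_1$ is tame. By (2.2), so is $Q_1$.

Suppose that $Q_{j-1}$ is tame. Then $m$ has an expansion (2.1) at every $\tau\in\overline I$, which is a Taylor series at smooth points. This expansion is non-zero, because
$$
\operatorname{Im}m(\tau+i\varepsilon)=\varepsilon\|R_{j-1}(\tau+i\varepsilon)g_j\|^2\ge{\rm const}\cdot\varepsilon .
$$
Its leading term gives (2.3). In particular the zeros of $m$ do not accumulate in $\overline I$, and we add them to $\mathcal T$. A geometric series shows that $1/m$ is tame, and then so are $T_j$ and $Q_j$.

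For $\zeta=e^{-t+i\varphi}$, formula (2.3) gives
$$
\arg m=\arg c+\alpha\varphi+\frac{\operatorname{Im}c_1-\beta\varphi}{t}+O(t^{-2}),
$$
and the $t$-derivative is $O(t^{-2})$. This quantity lies in $[0,\pi]$ for all $\varphi\in[0,\pi]$. Hence $|\alpha|\le1$, with $\arg c=0$ if $\alpha=1$ and $\arg c=\pi$ if $\alpha=-1$. Evaluation at $\varphi=0$ and $\varphi=\pi$ gives the remaining claims. ∎

We write $\alpha_j,\beta_j$ for the exponents of $m_j$ at $\tau$. They vanish if $\tau\notin\mathcal T$. At $\tau$, a step $j\ge2$ is called

- *subcritical* if $|\alpha_j|<1$,
- *critical* if $|\alpha_j|=1$ and $\beta_j\ne0$,
- *polar* if $|\alpha_j|=1$ and $\beta_j=0$.

For a critical step, (2.4) shows that $\operatorname{sgn}\beta_j=\alpha_j$. Let $E_j^{\rm p}$ and $E_j^{\rm ac}$ denote the pure point and absolutely continuous parts of $E_j(I)$.

**Proposition 2.3.** *No $H_j$ has singular continuous spectrum in $I$, each $E^{\rm p}_j-E^{\rm p}_0$ has finite rank, and*
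$$
\operatorname{tr}\big(E_N(\{\tau\})-E_0(\{\tau\})\big)=\sum_{j\ \rm polar}\alpha_j .
$$

*Proof.* All $H_j$ have the same smallest reducing subspace containing $\operatorname{Ran}G$. On this subspace their singular spectrum in $I$ lies in $\mathcal T$, by Lemma 2.2. On its complement they coincide with $H_0$, which has no singular continuous spectrum by analyticity in $k$.

The functions $P^\perp Q_jP^\perp$ are bounded near $I$ for $j=0,1$. Thus $P^\perp G$ annihilates the eigenvectors of $H_0$ and of $H_1$ with eigenvalue in $I$, and these eigenvectors are the same.

For $j\ge2$, the operators $H_{j-1}$ and $H_j$ agree on the complement of the cyclic subspace of $g_j$. On this subspace both have simple spectrum, and
$$
-\kappa_j^{-1}+\langle g_j,R_jg_j\rangle=-\kappa_j^{-2}/m_j. \tag{2.5}
$$
Thus $H_{j-1}$ has the eigenvalue $\tau$ there exactly when $(\alpha_j,\beta_j)=(-1,0)$, and $H_j$ has it exactly when $(\alpha_j,\beta_j)=(1,0)$. ∎

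In particular, for $d=2$ and $V$ rapidly decreasing, the eigenvalues of $-\Delta+U+V$ have finite multiplicity and no finite accumulation point.

### 2.3 Resonances

Fix $\tau\in I$ and set $\mathcal D=\operatorname{Ran}G$. The weight of $v\in\mathcal D$ for $H_j$ is
$$
\omega_j(v)=\inf\big\{a\ge0:\ \|E_j([\tau-\varepsilon,\tau+\varepsilon])v\|^2=O(\varepsilon^{1-a})\big\}\in[0,1].
$$
Let $z=\tau+i\varepsilon$. A dyadic decomposition shows that $\omega_j(v)$ is the smallest $a\ge0$ with $\|R_j(z)v\|\lessapprox\varepsilon^{-(1+a)/2}$, and that $\langle v,|R_j(z)|v\rangle\lessapprox\varepsilon^{-\omega_j(v)}$.

For $a>0$ the sets $\{\omega_j\le a\}$ and $\{\omega_j<a\}$ are therefore subspaces. We define
$$
r_a(H_j,\tau)=\dim\frac{\{\omega_j\le a\}}{\{\omega_j<a\}}\quad(0<a<1),\qquad r_1(H_j,\tau)=\dim\frac{\mathcal D}{\{\omega_j<1\}}-\operatorname{rank}\big(E_j(\{\tau\})G\big),
$$
and $\Delta r_a(\tau)=r_a(H,\tau)-r_a(H_0,\tau)$.

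**Proposition 2.4.** *These numbers are finite. For $0<a\le1$, the integer $\Delta r_a(\tau)$ is the number of non-polar steps with $\alpha_j=a$, minus the number of those with $\alpha_j=-a$.*

*Proof.* The weight $\omega_0$ vanishes on $G\operatorname{Ran}P^\perp$, which has finite codimension in $\mathcal D$. We have $\|R_0GP^\perp\|^2=\|\operatorname{Im}Q'\|/\varepsilon$, and $P^\perp Q_0$ is bounded. So (2.2) gives $\|R_1v-R_0v\|=O(\varepsilon^{-1/2})$, and $\omega_1=\omega_0$.

Let $j\ge2$. By (2.5), exchanging $H_{j-1}$ and $H_j$ changes the signs of both exponents. We may thus assume that $\nu:=-\alpha_j\ge0$. Write $R,\omega$ for the objects of $H_{j-1}$, write $\tilde R,\tilde\omega$ for those of $H_j$, and drop the index on $g,m,\kappa$.

We have $\|Rg\|^2=\operatorname{Im}m/\varepsilon$. If $\nu>0$, then $\arg m(\tau+i\varepsilon)$ tends to a point of $(0,\pi)$, so that $\operatorname{Im}m$ is comparable to $|m|$. It follows that $\omega(g)=\nu$, and this is also true for $\nu=0$. Moreover $\tilde Rg=Rg/(\kappa m)$. Hence $\|\tilde Rg\|\lessapprox\varepsilon^{(\nu-1)/2}$ and $\tilde\omega(g)=0$.

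We claim that
$$
\tilde\omega(v)=\min_{s\in\mathbb C}\omega(v-sg). \tag{2.6}
$$
To see this, write
$$
\tilde Rv=Rv-f(z)Rg,\qquad f=\frac{\langle g,Rv\rangle}{m}=\kappa\langle g,\tilde Rv\rangle .
$$
The first expression for $f$ and the Cauchy–Schwarz inequality for $|R|$ give $|f|\lessapprox\varepsilon^{(\nu-\omega(v))/2}$. Hence $\tilde\omega\le\omega$. Since $\tilde\omega(g)=0$, this proves the inequality $\le$ in (2.6).

The second expression gives
$$
|f'(z)|\le|\kappa|\,\|\tilde Rg\|\,\|\tilde Rv\|\lessapprox\varepsilon^{-1+(\nu-\tilde\omega(v))/2}.
$$
Integrating in $\varepsilon$, we find $s\in\mathbb C$ with $|f-s|\lessapprox\varepsilon^{(\nu-\tilde\omega(v))/2}$. Here $s=\lim f$ if the exponent is positive, and $s=0$ otherwise. The identity $R(v-sg)=\tilde Rv+(f-s)Rg$ now yields $\omega(v-sg)\le\tilde\omega(v)$, which proves (2.6).

By (2.6), the step adds the line $\mathbb Cg$ to each of the spaces $\{\omega\le a\}$ and $\{\omega<a\}$. The dimension of their quotient drops by one if $a=\nu$, and is unchanged otherwise.

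Finally, the eigenspace at $\tau$ changes only if the step is polar. It then loses the direction $E_{j-1}(\{\tau\})g$, so the rank in the definition of $r_1$ also drops by one and $r_1$ is unchanged. ∎

## 3 Stationary expression and factorisation

From now on the endpoints of $I$ lie outside $\sigma(H_0)\cup\sigma(H)$. After moving them slightly, we have $\mathcal T\subset I$. The resolvent differences are compact, so $E_j(I)\equiv E_0(I)$. By Proposition 2.3, also $E_j^{\rm ac}\equiv E_0^{\rm ac}$. The number of states lost by the bands in $I$ is
$$
\mathcal N=\operatorname{tr}\big(E_N^{\rm p}-E_0^{\rm p}\big)-\operatorname{ind}\big(E_N(I),E_0(I)\big).
$$
The second term accounts for eigenvalues crossing the endpoints of $I$ as $V$ is switched on. It vanishes if $I$ contains both spectra.

By trace class scattering theory [Ya, Ch. 6], all wave operators $W_\pm(H_i,H_j)$ exist, are complete and obey the chain rule. Let $\mathscr F_0:\mathcal H\to\int_I^\oplus\mathfrak h(\lambda)\,\mathrm d\lambda$ be a spectral transformation for $H_0$, with initial space $\operatorname{Ran}E_0^{\rm ac}$. Then $\mathscr F_j=\mathscr F_0W_-(H_j,H_0)^*$ is one for $H_j$, and $\mathscr F_j^*\mathscr F_j=E_j^{\rm ac}$. We study
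$$
W=\mathscr F_0W_-\mathscr F_0^*=\mathscr F_0\mathscr F_N^*,\qquad W_j=\mathscr F_{j-1}\mathscr F_j^* .
$$

**Lemma 3.1.** *The operator $W$ is unitary modulo compact operators, $W\equiv W_1\cdots W_N$, and $\operatorname{Index}W=-\mathcal N$.*

*Proof.* The first two claims follow from $E_j^{\rm ac}\equiv E_{j-1}^{\rm ac}$, since
$$
\mathscr F_0\mathscr F_j^*\equiv\mathscr F_0E_{j-1}^{\rm ac}\mathscr F_j^*=\mathscr F_0\mathscr F_{j-1}^*W_j .
$$
The index of $W$ is $\operatorname{ind}(E_N^{\rm ac},E_0^{\rm ac})$. The map $E_0(I):\operatorname{Ran}E_N(I)\to\operatorname{Ran}E_0(I)$ is diagonal, modulo compact operators, for the splitting into continuous and point parts. Its index is thus $\operatorname{Index}W+\operatorname{tr}(E_N^{\rm p}-E_0^{\rm p})$. ∎

Let $\Pi$ be the Hardy projection in $L^2(\mathbb R)$ with kernel $\frac1{2\pi i}(x-y-i0)^{-1}$, and set $\Phi_j(\lambda)e=(\mathscr F_jGe)(\lambda)$. Then $\Phi_j^*\Phi_j=\pi^{-1}\operatorname{Im}Q_j$. We use the standard stationary formulas [Ya, Ch. 5 and 6]:
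$$
W_j=1-2\pi i\,\Phi_{j-1}\,\Pi\,T_j\Phi_{j-1}^*,\qquad \Phi_j=\Phi_{j-1}\big(1-T_j^*Q_{j-1}^*\big). \tag{3.1}
$$
The first holds between bounded sections with compact support in $I\setminus\mathcal T$. The stationary formula for the scattering matrix and the chain rule give
$$
S=S_1\cdots S_N,\qquad S_j=1-2\pi i\,\Phi_{j-1}T_j\Phi_{j-1}^* .
$$

We now separate the singular scalar factors in (3.1). For $j\ge2$ choose $n_j\in C^\infty(\mathbb R\setminus\mathcal T)$, positive on $I\setminus\mathcal T$ and zero outside $I$, such that for $\tau\in\mathcal T$ and large $t$
$$
n_j(\tau\pm e^{-t})^2=e^{-\alpha_jt}\,t^{\beta_j'},\qquad \beta_j'=\begin{cases}\beta_j&\text{subcritical case},\\ \beta_j-1&\text{critical case},\\ -2&\text{polar case}.\end{cases}
$$
Set $\phi_1=\Phi_0P^\perp$, and $\phi_j=\Phi_{j-1}e_j/n_j$ for $j\ge2$. Then
$$
W_1=1-2\pi i\,\phi_1\Pi T_1\phi_1^*,\qquad W_j=1-\phi_jZ_j\phi_j^*,\qquad Z_j=2\pi i\,n_j\Pi\frac{n_j}{m_j}. \tag{3.2}
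$$

A function is called *piecewise continuous* if it is continuous outside $\mathcal T$ and has one-sided limits at $\mathcal T$.

**Lemma 3.2.** *The fibres $\mathfrak h(\lambda)$ can be embedded isometrically in one Hilbert space $\mathfrak h$, so that all $\phi_j$ are piecewise continuous in Hilbert–Schmidt norm.*

*Proof.* Consider $\phi=(\phi_1,\dots,\phi_N):\mathcal H\oplus\mathbb C^{N-1}\to\mathfrak h(\lambda)$. It vanishes near the endpoints of $I$. We have $\phi_1^*\phi_1=\pi^{-1}\operatorname{Im}Q'$ and $\|\phi_j\|^2=\operatorname{Im}m_j/(\pi n_j^2)$. By Proposition 2.1 and Lemma 2.2, $\phi^*\phi$ is therefore bounded in trace norm.

By (3.1), each block of $\phi^*\phi$ is continuous in trace norm outside $\mathcal T$. On each side of $\tau$ it is a monomial $e^{-pt}t^l$ times a function with an expansion of type (2.1). Such a block is either rapidly decreasing, or asymptotic to a monomial times a fixed non-zero operator. Being bounded, it has a limit.

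The polar decomposition embeds $\overline{\operatorname{Ran}\phi(\lambda)}$ in $\mathcal H\oplus\mathbb C^{N-1}$ and turns $\phi$ into $(\phi^*\phi)^{1/2}$. The rest of $\mathfrak h(\lambda)$ is embedded measurably in an additional copy of $\ell^2$. The Powers–Størmer inequality $\|B^{1/2}-C^{1/2}\|_2^2\le\|B-C\|_1$ concludes the proof. ∎

We extend $W$ and $W_j$ by the identity to $L^2(\mathbb R;\mathfrak h)$, and $S(\lambda)$ by the identity to $\mathfrak h$. This changes neither indices nor determinants.

## 4 Logarithmic representations

Define a unitary map $\mathscr U_\tau:L^2(\mathbb R)\to L^2(\mathbb R;\mathbb C^2)$ by
$$
(\mathscr U_\tau f)(t)=e^{-t/2}\big(f(\tau+e^{-t}),\,f(\tau-e^{-t})\big).
$$
Let $X$ be multiplication by $t$, let $D=-i\partial_t$, and let $A=-i(t\partial_t+\frac12)$. The Hardy projection takes the classical form [GK]
$$
\mathscr U_\tau\Pi\mathscr U_\tau^*=\varpi(D),\qquad \varpi(\xi)=\frac1{2\cosh\pi\xi}\begin{pmatrix}e^{\pi\xi}&-i\\ i&e^{-\pi\xi}\end{pmatrix}.
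$$
The matrix $\varpi(\xi)$ has rank one and trace one. For $|\alpha|<1$, the operator $|L-\tau|^{\alpha/2}\Pi|L-\tau|^{-\alpha/2}$ becomes $\varpi(D-i\alpha/2)$.

We need Cordes' theorem [Co, Thm. V.7.3], transferred to the whole line as in [ANRR, Sec. 4]. Consider the $C^*$-algebra generated by the compact operators and the products $f_1(X)f_2(D)f_3(A)$, where $f_i\in C([-\infty,\infty])$, $f_1=0$ on $(-\infty,0]$, and $f_3(-\infty)=f_3(\infty)$. Assign to such a product the functions
$$
f_1(t)f_2(\pm\infty)f_3(\infty),\qquad f_1(\infty)f_2(\xi)f_3(\infty),\qquad f_1(\infty)f_2(0)f_3(s) \tag{4.1}
$$
of $t$, $\xi$ and $s$. The theorem says that this assignment extends to a $*$-homomorphism whose kernel is the ideal of compact operators. The functions (4.1) occupy five edges of Cordes' hexagon. The edge parametrised by $s$ has been closed into a loop.

We insert one copy of this picture at each threshold. For a piecewise continuous function $b$, write $b_\tau=b(\tau+)\oplus b(\tau-)$. A *symbol* is a family $\mathbf b=(b,b'_\tau,b''_\tau)_{\tau\in\mathcal T}$ with the following properties.

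- The function $b$ is piecewise continuous, vanishes outside $I$, and has compact values on $\mathfrak h$.
- The functions $b'_\tau$ and $b''_\tau$ are continuous on $[-\infty,\infty]$, with compact values on $\mathfrak h\oplus\mathfrak h$.
- One has $b'_\tau(-\infty)=0\oplus b(\tau-)$, $\ b'_\tau(\infty)=b(\tau+)\oplus0$, and $b''_\tau(\pm\infty)=b'_\tau(0)$.

Symbols form a $C^*$-algebra $\mathfrak S$ under pointwise operations. They live on a closed curve. This curve runs along $I$, and at each $\tau$ it follows the $\xi$-line, with a detour along the $s$-loop at $\xi=0$. All parameters increase along the curve.

Fix a continuous $\eta$ equal to $0$ on $(-\infty,1]$ and to $1$ near $+\infty$. Set
$$
\operatorname{Op}(\mathbf b)=\Pi b(L)+\sum_{\tau\in\mathcal T}\mathscr U_\tau^*\,\eta(X)\Big(b'_\tau(D)-\varpi(D)b_\tau+b''_\tau(A)-b'_\tau(0)\Big)\eta(X)\,\mathscr U_\tau .
$$
The same definitions apply to scalar symbols, and to symbols acting between different spaces.

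**Lemma 4.1.** *The map $\operatorname{Op}$ induces an injective $*$-homomorphism of $\mathfrak S$ into the Calkin algebra. For piecewise continuous compact-valued $\phi,\psi$ supported in $I$, one has $\phi(L)\operatorname{Op}(\mathbf b)\psi(L)\equiv\operatorname{Op}(\phi\mathbf b\psi)$, where $\phi,\psi$ act on $b'_\tau,b''_\tau$ through $\phi_\tau,\psi_\tau$.*

*Proof.* Let $Y_\tau$ be the term indexed by $\tau$. The functions $b'_\tau-\varpi b_\tau$ and $b''_\tau-b'_\tau(0)$ vanish at $\pm\infty$. So (4.1) gives
$$
\chi(L)Y_\tau\equiv\chi(\tau)Y_\tau\equiv Y_\tau\chi(L),\qquad \chi\in C_{\rm c}(\mathbb R).
$$
Since $[\chi(L),\Pi]$ is compact, $\operatorname{Op}(\mathbf b)$ commutes with $\chi(L)$ modulo compact operators. By a partition of unity, it suffices to check all assertions after multiplication by functions $\chi(L)$ of small support.

If the support avoids $\mathcal T$, the localised operator is $\Pi(\chi b)(L)$ modulo compact operators. The assertions are then the usual ones for Toeplitz operators with continuous symbols.

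If the support is a small neighbourhood of $\tau$, we conjugate by $\mathscr U_\tau$ and apply (4.1), tensored with the compact operators on $\mathfrak h\oplus\mathfrak h$. The image of the localised operator consists of
$$
(\chi b)(\tau+e^{-t})\oplus0,\qquad 0\oplus(\chi b)(\tau-e^{-t}),\qquad \chi(\tau)b'_\tau(\xi),\qquad \chi(\tau)b''_\tau(s).
$$
Products and adjoints act pointwise on these functions, and $\phi(L),\psi(L)$ act as stated. These functions determine $\mathbf b$ near $\tau$. ∎

We can now compute the scalar operators in (3.2). We drop the index $j$ and set $\mu=n^2/m$, which is piecewise continuous.

**Lemma 4.2.** *The operator $Z$ is bounded and $Z\equiv\operatorname{Op}(2\pi i\mu,b'_\tau,b''_\tau)$, with the following components at $\tau$.*

1. *In the subcritical case, $b'_\tau(\xi)=2\pi i\,\varpi(\xi-i\alpha/2)\mu_\tau$ and $b''_\tau$ is constant.*
2. *In the critical case, $b'_\tau=0$ and*
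$$
b''_\tau(s)=\frac{2\alpha}{|c|(\beta-2is)}\begin{pmatrix}1&-\alpha\\-\alpha&1\end{pmatrix}.
$$
3. *In the polar case, $b'_\tau=b''_\tau=0$.*

*Proof.* The operator $Z-2\pi i\,\Pi\mu(L)$ has the kernel
$$
\frac{n(x)-n(y)}{x-y}\,\frac{n(y)}{m(y)} .
$$
Both $n$ and $n/m$ are square integrable. In the critical case this follows from $\alpha\beta\ge1$. Moreover $\mu$ is bounded and $n$ is smooth outside $\mathcal T$. The kernel is thus square integrable outside any neighbourhood of the points $(\tau,\tau)$.

Near such a point, take $\tau=0$ and write $x=\sigma e^{-t}$, $y=\sigma'e^{-t'}$ with $\sigma,\sigma'=\pm1$. After conjugation by $\mathscr U_\tau$, the kernel for large $t,t'$ is
$$
\frac{|xy|^{1/2}}{x-y}\Big(\Big|\frac xy\Big|^{\alpha/2}\Big(\frac t{t'}\Big)^{\beta'/2}-1\Big)\mu(y). \tag{4.2}
$$
The modulus of the first factor is $1/(2|\sinh\frac{t-t'}2|)$ if $\sigma=\sigma'$, and $1/(2\cosh\frac{t-t'}2)$ otherwise. Let $t_<$ and $t_>$ be the smaller and the larger of $t,t'$. We use the bound
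$$
\big|(t/t')^{\beta'/2}-1\big|\le C\,\frac{|t-t'|}{t_<}\,\big(1+|t-t'|\big)^{|\beta'|/2}. \tag{4.3}
$$
Kernels of size $O(e^{-\delta|t-t'|}/t_<)$ with $\delta>0$ are square integrable on $(1,\infty)^2$, and will be discarded.

Suppose that $|\alpha|<1$. We have $\mu(y)=\mu(\tau\pm)+O(1/t')$. By (4.3), we may replace $(t/t')^{\beta'/2}$ by $1$, and $\mu$ by its one-sided limits. What remains is the kernel of $2\pi i\big(\varpi(D-i\alpha/2)-\varpi(D)\big)\mu_\tau$. This proves the first case.

Suppose that $|\alpha|=1$, so that $\mu(y)=O(1/t')$. For $|t-t'|\le1$ the factor in front of $\mu$ in (4.2) is bounded, and this region can be discarded. For $|t-t'|\ge1$ we have
$$
\frac{|x|}{x-y}=\sigma\mathbf 1_{t<t'}+O(e^{-|t-t'|}),\qquad \frac{|y|}{x-y}=-\sigma'\mathbf 1_{t>t'}+O(e^{-|t-t'|}).
$$
The first expression occurs for $\alpha=1$, and the second for $\alpha=-1$.

In the polar case $\beta'=-2$ and $\mu(y)=O(t'^{-2})$. The remaining kernel is $O(1/(tt'))$, which is square integrable.

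In the critical case, Lemma 2.2 gives
$$
\mu(y)=\frac{\alpha\sigma'}{|c|\,t'}\big(1+O(1/t')\big).
$$
The remaining kernel is therefore
$$
\frac1{|c|}\begin{pmatrix}1&-\alpha\\-\alpha&1\end{pmatrix}\mathbf 1_{\alpha(t'-t)>0}\;t^{(\beta-1)/2}\,t'^{-(\beta+1)/2}\,\big(1+O(1/t')\big).
$$
Since $\operatorname{sgn}\beta=\alpha$, the error is bounded by $C(tt')^{-1/2}(t_</t_>)^{|\beta|/2}/t_<$. This is square integrable.

The scalar main kernel is homogeneous of degree $-1$, so it defines a function of $A$ on $L^2(\mathbb R_+)$. Integration against $t'^{-1/2+is}$ gives $\frac{2\alpha}{\beta-2is}\,t^{-1/2+is}$, which identifies this function.

In all cases, replacing the sharp cut-off at large $t,t'$ by $\eta$ changes the kernel by a square integrable function. ∎

**Theorem 4.3.** *There is a unique $\mathbf b\in\mathfrak S$ with $W\equiv1+\operatorname{Op}(\mathbf b)$. It is continuous in trace norm, and $1+\mathbf b=(S,\Sigma_\tau,\Gamma_\tau)$ is unitary, with $S$ the scattering matrix. For some unimodular constants $c_\tau$,*
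$$
\det\Sigma_\tau(\xi)=c_\tau\prod_{0<a<1}\Big(\frac{\cosh\pi(\xi+ia/2)}{\cosh\pi(\xi-ia/2)}\Big)^{\Delta r_a(\tau)}, \tag{4.4}
$$
$$
\det\Gamma_\tau(s)=\det\Sigma_\tau(0)\prod_{j\ \rm critical}\frac{2s-i\beta_j}{2s+i\beta_j}. \tag{4.5}
$$

*Proof.* By (3.2) and Lemmas 3.2, 4.1 and 4.2, each $W_j$ has a symbol $(S_j,\Sigma_j,\Gamma_j)$ which is continuous in trace norm. By Lemma 3.1, their ordered product is the symbol of $W$. Uniqueness and unitarity follow from the injectivity in Lemma 4.1. It remains to compute the factors at $\tau$.

*The step $j=1$.* Here $\Gamma_1$ is constant and
$$
\Sigma_1(\xi)=1-2\pi i\,\phi_{1,\tau}\big(\varpi(\xi)\otimes T_1(\tau)\big)\phi_{1,\tau}^* .
$$
Since $Q'$ is continuous at $\tau$, we have $\phi_{1,\tau}^*\phi_{1,\tau}=1\otimes\pi^{-1}\operatorname{Im}Q'(\tau)$. Hence
$$
\det\Sigma_1(\xi)=\det\big(1-2i\,\varpi(\xi)\otimes T_1(\tau)\operatorname{Im}Q'(\tau)\big).
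$$
This is independent of $\xi$, because $\varpi(\xi)$ is a projection of rank one.

*A subcritical step.* Again $\Gamma_j$ is constant, and
$$
\Sigma_j(\xi)=1-2\pi i\,\phi_{j,\tau}\,\varpi(\xi-i\alpha/2)\,\mu_\tau\,\phi_{j,\tau}^* .
$$
We have $1-2\pi i\mu\|\phi_j\|^2=\overline m/m=e^{-2i\theta}$. Write $\theta_\pm=\theta(\tau\pm)$, so that $\theta_-=\theta_++\pi\alpha$. As $\varpi=\varpi(\xi-i\alpha/2)$ has rank one and trace one,
$$
\det\Sigma_j(\xi)=\varpi_{11}e^{-2i\theta_+}+\varpi_{22}e^{-2i\theta_-}=e^{-i(\theta_++\theta_-)}\,\frac{\cosh\pi(\xi+i\alpha/2)}{\cosh\pi(\xi-i\alpha/2)} .
$$

*A critical step.* Here $\Sigma_j=1$. By (2.4), the vector $\big(\phi_j(\tau+),-\alpha\phi_j(\tau-)\big)$ has squared norm $|c|(\gamma_++\gamma_-)=|c|\alpha\beta$. If $P_j$ is the projection onto this vector, Lemma 4.2 gives
$$
\Gamma_j(s)=1-\frac{2\beta}{\beta-2is}P_j,\qquad \det\Gamma_j(s)=\frac{2s-i\beta}{2s+i\beta}. \tag{4.6}
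$$

*A polar step.* Here $\Sigma_j=\Gamma_j=1$.

Multiplying the determinants and using Proposition 2.4 gives (4.4) and (4.5). ∎

This proves (1.1). For $\beta=1$, and up to the sign convention for $A$, formula (4.6) has the same form as the $p$-resonance term of [ANRR].

## 5 Levinson's theorem as an index theorem

Let $\mathscr E$ consist of the operators $\kappa+\operatorname{Op}(\mathbf b)+K$, with $\kappa\in\mathbb C$ and $K$ compact. By Lemma 4.1 it is a $C^*$-algebra, and there is an exact sequence
$$
0\longrightarrow\mathscr K\longrightarrow\mathscr E\longrightarrow\mathfrak S^+\longrightarrow0,
$$
where $\mathfrak S^+$ is the unitisation. Lemma 3.1 and Theorem 4.3 show that the index map sends the class of $(S,\Sigma_\tau,\Gamma_\tau)$ in $K_1(\mathfrak S^+)$ to $-\mathcal N\in K_0(\mathscr K)=\mathbb Z$. This is the topological form of Levinson's theorem. We now evaluate the index map.

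**Lemma 5.1.** *Let $\mathbf b$ be continuous in trace norm and let $1+\mathbf b$ be invertible. Then the index of $1+\operatorname{Op}(\mathbf b)$ is the winding number of $\det(1+\mathbf b)$ along the curve of Section 4.*

*Proof.* Both numbers are additive under products and invariant under homotopy. For each $\tau$, factor out the symbol equal to $(1+b'_\tau(0))^{-1}(1+b''_\tau)$ on the loop and to $1$ elsewhere. The remaining symbol is constant on the loops. The invertible trace class perturbations of $1$ form a connected group. We can therefore deform this symbol, keeping it constant on the loops, until all $b(\tau\pm)$ vanish.

It thus suffices to consider three kinds of operators:
$$
1+\Pi f(L),\qquad 1+\eta(X)f(D)\eta(X),\qquad 1+\eta(X)f(A)\eta(X),
$$
with $f$ continuous and vanishing at infinity. Up to compact operators and identity summands, the first is a Toeplitz operator. The other two are Wiener–Hopf operators, in the variables $t$ and $\ln t$ respectively.

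By the Gohberg–Krein theorem [GK] and finite rank approximation, each index is the winding number of $\det(1+f)$, up to a sign depending only on the kind. To fix the signs take $1+f(x)=(x-i)/(x+i)$, which has winding number $1$. The Toeplitz operator annihilates $(x-i)^{-1}$, and the Wiener–Hopf operator in a variable $y>0$ annihilates $e^{-y}$. Both are adjoints of isometries, so all three signs are positive. ∎

**Theorem 5.2.** *Assume (A) or (B), and let $I$ be a bounded open interval with endpoints outside $\sigma(H_0)\cup\sigma(H)$. Then*
$$
\frac1{2\pi i}\int_{I\setminus\mathcal T}\frac{(\det S)'(\lambda)}{\det S(\lambda)}\,\mathrm d\lambda+\sum_{\tau\in\mathcal T}\Big(\sum_{0<a<1}a\,\Delta r_a(\tau)+\Delta r_1(\tau)\Big)=-\mathcal N .
$$
*The integral converges absolutely, and only finitely many weights contribute, all of them rational. The two terms in parentheses are the changes of argument of $\det\Sigma_\tau$ and of $\det\Gamma_\tau$, divided by $2\pi$.*

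*Proof.* We have
$$
\det S=\det\big(1-2iT_1\operatorname{Im}Q'\big)\prod_{j\ge2}e^{-2i\theta_j}.
$$
The expansions of $T_1\operatorname{Im}Q'$ consist of a constant term followed by positive powers, multiplied by powers of the logarithm. The derivative of this function is therefore integrable in trace norm. Each $\theta_j'$ is integrable by Lemma 2.2. So the integral converges absolutely.

As $\xi$ runs over $\mathbb R$, the argument of $\cosh\pi(\xi+ia/2)$ increases by $\pi a$. By (4.4), the argument of $\det\Sigma_\tau$ changes by $2\pi\sum_{a<1}a\,\Delta r_a(\tau)$. The $j$-th factor in (4.5) has winding number $\operatorname{sgn}\beta_j=\alpha_j$. By Proposition 2.4 these winding numbers add up to $\Delta r_1(\tau)$.

The result now follows from Lemmas 5.1 and 3.1. ∎

The same numbers give the jumps of the spectral shift function.

**Corollary 5.3.** *On the lattice, the spectral shift function $\Xi$ of the pair $(H,H_0)$ satisfies, for every real $\tau$,*
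$$
\Xi(\tau-)-\Xi(\tau+)=\operatorname{tr}\big(E_N(\{\tau\})-E_0(\{\tau\})\big)+\sum_{0<a\le1}a\,\Delta r_a(\tau).
$$

*Proof.* By Krein's formula, $\pi\Xi$ is the boundary value of the argument of
$$
\det(1+VR_0)=\det(1+u_1Q')\prod_{j\ge2}\kappa_jm_j. \tag{5.1}
$$
The first factor is continuous and non-zero up to the real axis. The others contribute $\pi\sum_j\alpha_j$ to $\pi\big(\Xi(\tau-)-\Xi(\tau+)\big)$. Propositions 2.3 and 2.4 identify this sum. ∎

We end with three planar examples.

**The square lattice.** For a single Morse band in dimension two, the Morse lemma shows that only integer powers occur in (2.1), and that spectral densities diverge at most logarithmically. Hence $H_0$ has no resonance of positive weight, and every $\alpha_j$ lies in $\{-1,0,1\}$. For any rapidly decreasing $V$, the correction in (1.2) is the number of resonances of $H$ of weight one.

**A vacancy in graphene.** Let $H_0$ be the adjacency operator of the honeycomb lattice, and let $V$ remove the three bonds at a site $o$. We take $u_1=0$, so that there are two steps of rank one. A $2\times2$ computation gives
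$$
\det(1+VR_0(z))=-z\langle\delta_o,R_0(z)\delta_o\rangle .
$$
The density of states vanishes linearly at the Dirac energy $0$, so this determinant behaves like a multiple of $z^2\ln z$. By (5.1), both steps have $\alpha_j=1$, and their exponents $\beta_j$ are $0$ and $1$. The polar step accounts for the detached site. The critical step produces the loop (4.6), now in the interior of the spectrum. Thus the vacancy has a resonance which is not square summable but counts as a full bound state.

**A monkey saddle.** Take $H_0(k)=\sin k_1+\sin k_2-\sin(k_1+k_2)$ and $V=\kappa|\delta_0\rangle\langle\delta_0|$ with $\kappa\ne0$. The critical points are two non-degenerate extrema and the point $k=0$, near which $H_0(k)=\frac12k_1k_2(k_1+k_2)+O(|k|^5)$.

The Green function diverges logarithmically at both band edges, and has positive imaginary part inside the band. So $H$ has exactly one eigenvalue. The density of states diverges like $|\lambda|^{-1/3}$ at $0$, so $\alpha=-1/3$ there, and the impurity destroys a resonance of weight $1/3$. For every $\kappa\ne0$, Theorem 5.2 gives
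$$
\frac1{2\pi i}\int\mathrm d\ln\det S(\lambda)=-\frac23 .
$$

## Appendix

We prove Proposition 2.1 from two known consequences of resolution of singularities.

**(i)** [KP, Thm. 6.2] Let $h$ be a real analytic family of real symmetric matrices on an open subset of $\mathbb R^d$. There is a proper analytic map $\rho$, a locally finite composition of blow-ups, such that $h\circ\rho$ is locally analytically diagonalisable.

**(ii)** [Je], [AGV, Ch. 7] Let $\lambda$ and $J$ be real analytic on a ball in $\mathbb R^d$, with $\lambda$ non-constant. Let $\varphi$ be smooth and supported in a fixed compact subset. The image of $\varphi|J|\,\mathrm dy$ under $\lambda$ has a density $w$, which is smooth outside a finite set independent of $\varphi$. At each point $\tau$ of this set there are termwise differentiable expansions
$$
w(\tau\pm x)\sim\sum_{p\in q^{-1}\mathbb Z,\ p>-1}\ \sum_{0\le l<d}x^p(\ln x)^l\,C^\pm_{p,l}(\varphi),\qquad x\searrow0.
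$$
Each coefficient and each remainder is controlled by a $C^M$-norm of $\varphi$.

Statement (ii) is obtained by making $\lambda-\tau$ and $J$ monomial and integrating over orthants, on which $|J|$ is smooth. Expanding $\varphi$ in a Fourier series extends it to functions with values in a Banach space.

*Reduction to matrices.* By the Floquet transform and a smooth partition of unity on $\mathbb T^d$, the function $Q_0$ is a finite sum of terms
$$
\int\chi(k)\,\Psi(k)\big(h(k)-z\big)^{-1}\Psi(k)^*\,\mathrm dk, \tag{A.1}
$$
plus an extra term in the continuum. Here $h$ is a real analytic Hermitian matrix near $\operatorname{supp}\chi$. The map $\Psi(k)$ sends each basis vector to the product of $G$ with the corresponding quasi-periodic function. It is smooth in $k$, with values in $\mathcal H$, because $G$ decreases rapidly.

On the lattice $h=H_0(k)$. In the continuum, choose on each patch an energy above $\sup I$ which avoids $\sigma(H_0(k))$. Let $h$ be the matrix of $H_0(k)$ in an analytic orthonormal basis of the spectral subspace below that energy. The complementary subspace gives the extra term, which is holomorphic near $\overline I$ and self-adjoint for real $z$.

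*Expansion.* Apply (i) to $h$, regarded as a real symmetric matrix. After grouping identical eigenvalue functions, we have locally $h\circ\rho=\sum_i\lambda_ip_i$ with analytic $\lambda_i$ and $p_i$. The $p_i$ are spectral projections on a dense set, hence complex linear. The map $\rho$ is a diffeomorphism outside null sets. So (A.1) becomes a finite sum of integrals
$$
\int\frac{\varphi(y)\,|J(y)|}{\lambda(y)-z}\,\mathrm dy,
$$
where $J$ is the Jacobian of $\rho$ and $\varphi$ is smooth with values in the trace class.

If $\lambda$ is constant, this integral is a simple pole. Otherwise it is the Cauchy transform of a density described by (ii). For non-integer $p>-1$, the function
$$
\int_0^1\frac{x^p}{x-\zeta}\,\mathrm dx+\frac{\pi}{\sin\pi p}(-\zeta)^p
$$
is holomorphic near $\zeta=0$. Derivatives in $p$, limits at integer $p$ and the reflection $x\mapsto-x$ cover all terms in (ii). Each of them yields $\zeta^p$ times a polynomial in $\ln\zeta$, plus a holomorphic function.

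After enough terms have been subtracted, the remaining density is $C^{M+1}$ near $\tau$. Its Cauchy transform is then $C^M$ up to the real axis, and has a Taylor expansion of order $M$. As $M$ is arbitrary, this proves tameness with polynomial coefficients.

*Finite rank.* Under (A), $G$ has finite rank and there is nothing to prove. Assume (B). The preceding argument applies to $\int\operatorname{tr}\big(\varphi(k)(h(k)-z)^{-1}\big)\mathrm dk$ for every smooth matrix-valued test function $\varphi$. Each coefficient of the resulting expansion is a distribution in $\varphi$.

If $\varphi$ is supported near a regular point, the integral is smooth up to the real axis near $\tau$. The distribution attached to an unbounded monomial is therefore supported in the finite set of singular points. It is a finite combination of derivatives of point masses. By (A.1), the corresponding coefficient of $Q_0$ is a finite sum of operators $\partial^\iota\Psi(k)\,B\,\partial^{\iota'}\Psi(k)^*$, with $B$ a matrix. Each of these has finite rank. ∎
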